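\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title[Deformations under curvature and volume constraints]{Deformations of three-dimensional metrics under scalar curvature and volume constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

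\begin{document}

\begin{abstract}
We study the metrics on a compact 3-manifold that have scalar curvature larger than $\sigma$, mean-convex boundary and volume smaller than $V$. For $\sigma=0$ and $V=\infty$ they form the space investigated by Carlotto and Li. We prove that this space is empty or contractible for every real $\sigma$ and every $V$, provided the aspherical prime summands of the oriented double are hyperbolic or non-Haken Nil manifolds. The same holds for metrics invariant under a compact group, and for the superlevel sets of the Yamabe constant at non-positive levels. The associated moduli spaces have the weak homotopy type of the moduli space of all metrics. The proof rests on a short procedure that turns a family of singular Ricci flows into a homotopy of metrics with controlled integral scalar curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

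Let $X$ be a compact connected 3-manifold, not necessarily orientable, with possibly empty boundary. We write $\Met$ for the space of its Riemannian metrics and $\D$ for its diffeomorphism group. A metric $g$ has a scalar curvature $R_g$, a boundary mean curvature $H_g$ and a volume. For $\sigma\in\R$ and $V\in(0,\infty]$ we consider
\[
\M(\sigma,V)=\{g\in\Met:\ R_g>\sigma,\ H_g>0,\ \Vol(g)<V\}.
\]
We ask when this set is non-empty, and what its homotopy type is.

Carlotto and Li \cite{CL19} determined the orientable $X$ for which $\M(0,\infty)\ne\emptyset$, and proved that $\M(0,\infty)/\D$ is then path-connected. They later showed that $\M(0,\infty)$ is contractible \cite{CL21}. By rescaling, this also settles all $\sigma\geq0$, while the case $\sigma<0$, $V=\infty$ is elementary. There remains the range $\sigma<0$, $V<\infty$. Here the curvature and volume constraints compete, and aspherical manifolds enter the picture.

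Let $\hat X$ be the closed orientable manifold obtained from $X$ by doubling, if $\p X\neq\emptyset$, and then passing to the orientation cover, if the result is non-orientable. It consists of $n\in\{1,2,4\}$ copies of $X$. We set
\[
v(X)=v_3\|\hat X\|/n,
\]
where $\|\cdot\|$ is the simplicial volume and $v_3$ is the volume of the regular ideal tetrahedron. Thus $n\,v(X)$ is the total volume of the hyperbolic pieces of $\hat X$.

We call $X$ \emph{admissible} if every aspherical prime summand of $\hat X$ is hyperbolic or a non-Haken Nil manifold. All manifolds with $\M(0,\infty)\neq\emptyset$ are admissible. So are closed hyperbolic manifolds, compact hyperbolic manifolds with totally geodesic boundary, and all interior or boundary connected sums of orientable manifolds of these three kinds. The first question has the following answer.

\begin{thm}\label{thm:A}
For $\sigma\ge0$, the space $\M(\sigma,V)$ is non-empty if and only if $\hat X$ has no aspherical prime summand. For $\sigma<0$ and $X$ admissible, it is non-empty if and only if $(|\sigma|/6)^{3/2}\,V>v(X)$.
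\end{thm}

This criterion is essentially known (see Sections \ref{s:psc} and \ref{s:neg}), and we obtain it along the way. Our main result answers the second question.

\begin{thm}\label{thm:B}
Suppose that $\M=\M(\sigma,V)$ is non-empty and, if $\sigma<0$, that $X$ is admissible. Then:
\begin{enumerate}
\item[i)] $\M$ is contractible. More generally, for every smooth action of a compact Lie group $G$ on $X$, the space $\M^G$ of invariant metrics in $\M$ is non-empty and contractible.
\item[ii)] The inclusion $\M/\D\to\Met/\D$ is a weak homotopy equivalence. In particular, $\M/\D$ is path-connected.
\end{enumerate}
The same conclusions hold if $H>0$ is replaced by $H\ge0$ or by $H=0$.
\end{thm}

For instance, on a closed hyperbolic manifold of volume $v$, the metrics with $R>-6$ and volume less than $v+\e$ form a contractible space for every $\e>0$, and there are none for $\e=0$. The theorem has a conformal counterpart. Consider the Yamabe constant and its superlevel sets,
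\[
Y(g)=\inf_{u\not\equiv0}\frac{\int_X(8|\nabla u|^2+R_gu^2)+2\int_{\p X}H_gu^2}{\|u\|_{L^6}^2},\qquad \Y_c=\{g: Y(g)>c\}.
\]

\begin{thm}\label{thm:C}
If $X$ is admissible, $c\le0$ and $\Y_c\neq\emptyset$, then i) and ii) hold for $\Y_c$.
\end{thm}

Admissibility is used only to describe singular Ricci flows at large times. It can be traded for a statement about those flows.

\begin{thm}\label{thm:D}
Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} hold for every $X$, admissible or not, with the following property:
\begin{equation}\tag{L}
\text{every singular Ricci flow on $\hat X$ is non-singular after some time.}
\end{equation}
\end{thm}

Property (L) is the analogue for singular flows of Bamler's theorem on the finiteness of surgeries \cite{Bam18}. Bamler and Kleiner state that it always holds (\cite[Section 1.3]{BK22}, \cite[proof of Theorem 2.6]{BK24}), in which case our results cover all compact 3-manifolds. However, the argument in \cite{BK24} is written out only for Nil manifolds, and we do not prove the general case. We therefore keep (L) as a hypothesis. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} do not depend on it.

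\subsection{Connection to the positive case}\label{s:psc}
On closed orientable 3-manifolds, Marques \cite{Mar12} proved that the moduli space of positive scalar curvature (PSC) metrics is path-connected. Bamler and Kleiner \cite{BK19} proved that the space itself is empty or contractible, and Chow and Li \cite{ChL21} extended this to metrics invariant under a compact Lie group. The case of orientable manifolds with boundary is treated in \cite{CL19,CL21}, the second paper relying on the deformation principle of B\"ar and Hanke \cite{BH23}. For spectral relaxations of positivity we refer to \cite{AFH26}. Thus for $\sigma\ge0$ and $X$ orientable, part i) of Theorem \ref{thm:B} is known when $G$ is trivial or $\p X=\emptyset$. Our argument reproves these cases, using from \cite{BK19} only the foundations of singular flows.

\subsection{Related results for negative lower bounds}\label{s:neg}
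Perelman's work determines $\sup Y$ on closed orientable 3-manifolds without PSC metrics; see \cite{Per03a,And06} and \cite[Section 93]{KL08}. We shall use the resulting inequality
\begin{equation}\label{eq:per}
R_g\ge-6\quad\Longrightarrow\quad\Vol(g)\ge v_3\|M\|
\end{equation}
for closed orientable $M$, which Agol, Storm and Thurston \cite{AST07} applied to doubles. These results locate the threshold in Theorem \ref{thm:A}. We know of no earlier result on the topology of $\M(\sigma,V)$ for $\sigma<0$ and $V<\infty$, even on its path components.

\subsection{Outline of the proofs}
We replace the two competing constraints by a single scale-invariant \emph{energy},
\[
\E(g)=\int (R_g)_-^{3/2}\,d\mathrm{vol}_g .
\]
It does not increase along the Ricci flow. Unlike the volume, it ignores every region of positive scalar curvature, so such regions can be altered at no cost.

The core of the article is Proposition \ref{pro:main}. It converts a compact family of singular Ricci flows into a homotopy of the initial metrics, with an arbitrarily small loss of energy. As in \cite{Mar12,BK19}, we argue by induction backward in time. We carry along a deformation of each time-slice that is constant where the curvature is large. Going backward, the curvature decreases along necks, which preserves this property. It can fail only near the tips of Bryant solitons and on certain compact components, and there we restore it by explicit operations. The special role of these tips, and the idea of clearing a disk around them, are taken from \cite{BK19}. We do not need the rounding of necks or the partial homotopies of that paper, because we never ask the final metric to be conformally flat.

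Section \ref{s:late} bounds the energy at large times. Section \ref{s:end} deals with the boundary by doubling, following \cite{GL80,CL19}, and completes the proofs.

\subsection{Notation and conventions}
Spaces of metrics carry the smooth topology. Mean curvature refers to the outward normal, and boundary conditions are void if $\p X=\emptyset$. We write $B(r)$ for the Euclidean ball of radius $r$ about $0\in\R^3$, and $B(y,r)$ for a geodesic ball. A construction on a family of Riemannian manifolds is \emph{natural} if it commutes with every isometry between members of the family, self-isometries included.

\section{Ancillary results and tools}

\subsection{Families of singular Ricci flows}
A singular Ricci flow is a 4-manifold $\F$ with a time function $\ft$, a vector field $\p_\ft$ and metrics $g_t$ on the slices $\F_t$ satisfying $\mathcal L_{\p_\ft}g=-2\Ric$. It is subject to completeness and canonical neighborhood conditions \cite{KL17,BK22}. Slices may be non-compact, disconnected or empty. We denote by $\Phi_r$ the local flow of $\p_\ft$.

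A \emph{continuous family} of manifolds over a space $K$ is a space over $K$ with local product charts, whose transition maps are smooth on the fibers and vary continuously in $C^\infty_{loc}$. Continuity of families of tensors is understood in the same sense.

\begin{thm}[{\cite{KL17,BK22}, \cite[Sections 3 and 4]{BK19}}]\label{thm:srf}
Let $(M^s,g^s)_{s\in K}$ be a bundle of closed orientable Riemannian 3-manifolds over a compact metrizable space. There is a continuous family of singular Ricci flows $(\F^s,g^s_t)$ with these initial slices, and:
\begin{enumerate}
\item[i)] every isometry $M^s\to M^{s'}$ extends uniquely to an isomorphism $\F^s\to\F^{s'}$;
\item[ii)] the subsets $\{\ft\le T,\ |\Rm|\le\Lambda\}$ of $\bigsqcup_s\F^s$ are compact;
\item[iii)] for all $T,\e>0$ there is $\Lambda$ such that at each point $y$ with $\ft\le T$ and $|\Rm|\ge\Lambda$ we have $R(y)>0$, and the slice rescaled by $R(y)$ is $\e$-close in $C^{[1/\e]}$, on a ball of radius $1/\e$ about $y$, to a pointed slice of a $\kappa$-solution.
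\end{enumerate}
\end{thm}

It follows that the sets $\{\ft\le T,\ R\le\Lambda\}$ are compact as well. In particular the maximum principle applies, and positive lower bounds for $R$ are preserved.

We recall two facts from \cite[Section 3.1]{BK19}, due to Perelman and to Brendle \cite{Bre20}. First, a sequence of pointed $\kappa$-solutions with $R=1$ at the base points has a subsequence that consists of round space forms or converges smoothly to a $\kappa$-solution. Second, a $\kappa$-solution is compact with positive sectional curvature, or a round cylinder or its $\mathbb Z_2$-quotient, or the Bryant soliton.

We write the Bryant soliton as $(\R^3,\bar g=U^4|dy|^2)$, with $U$ radial and $U(0)=1$. Its scalar curvature $\bar R$ is normalized by $\bar R(0)=1$. The function $\bar R$ tends to zero at infinity. Its only critical point is a non-degenerate maximum at $0$, where $\p_tR=\Delta R+2|\Ric|^2$ vanishes. The soliton has positive sectional curvature, and its rescalings at points going to infinity converge to the round cylinder.

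\subsection{The energy}
The next lemma is a version of a classical computation (cf.\ \cite{Leu95}).

\begin{lem}\label{lem:mono}
$\E(g^s_t)$ is finite, continuous in $s$ and non-increasing in $t$.
\end{lem}

\begin{proof}
The function $R_-^{3/2}$ is $C^1$ along each flow and has compact support in $\{\ft\le T\}$. This gives the first two claims. Since $2|\Ric|^2\ge\frac23R^2$,
\[
\frac{d}{dt}\E=\int\Big(-\tfrac32R_-^{1/2}(\Delta R+2|\Ric|^2)+R_-^{5/2}\Big)\le-\tfrac32\int R_-^{1/2}\Delta R .
\]
If $f$ is smooth, non-increasing and zero on $[0,\infty)$, then $\int f(R)\Delta R=-\int f'(R)|\nabla R|^2\ge0$. We conclude by approximating $r\mapsto r_-^{1/2}$ with such functions.
\end{proof}

\subsection{Necks, tips and compact components}\label{s:tips}
Fix $\theta\in(0,1/100)$. A point $y$ of a slice is \emph{cylindrical} if $R(y)>0$ and, on $B(y,R(y)^{-1/2})$,
\[
|R-R(y)|<\theta R(y),\qquad \Delta R+2|\Ric|^2>\tfrac12R(y)^2 .
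\]
On the round cylinder $R$ is constant and $\Delta R+2|\Ric|^2=R^2$. Hence there is $D>1$ such that all points of the Bryant soliton outside $B(D/2)$ satisfy these inequalities, with a definite margin, on balls twice as large. Next we fix $b>D$ so large that Lemma \ref{lem:radial} applies and
\begin{equation}\label{eq:b}
\bar R(16b)\ge(1-\theta/10)\bar R(b),\qquad 5\bar R(b)<\bar R(D).
\end{equation}
We fix radial cutoffs $\zeta_1,\zeta_2,\zeta_3$ with values in $[0,1]$. They equal $1$ on $B(8b)$, $B(b)$, $B(2b)$, and are compactly supported in $B(16b)$, $B(2b)$, $B(8b)$, respectively. Finally, we choose $b^*$ so that $B(b^*)$ contains the larger balls just mentioned with centers in $\bar B(16b)$, and has at least five times the $\bar g$-radius of $B(16b)$.

Let $x$ be a point of a slice with $R(x)>0$ and $\nabla R(x)=0$. Given a linear isometry $\iota:\R^3\to T_x$, set
\[
\phi_x=\exp_x\circ\, R(x)^{-1/2}\iota\circ(\exp^{\bar g}_0)^{-1},\qquad e_x=R(x)\,\phi_x^*g-\bar g .
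\]
We call $x$ a \emph{tip} if $\phi_x$ is defined on $\bar B(b^*)$ and $\delta(x):=\|e_x\|_{C^4(\bar B(b^*))}<\delta$. The norm is taken $O(3)$-invariant, so $\iota$ plays no role. We fix $\delta$ so small that the following hold at every tip.
\begin{enumerate}
\item[(T1)] The only critical point of $R\circ\phi_x$ is a non-degenerate global maximum at $0$, and $x$ is not cylindrical.
\item[(T2)] On $\bar B(16b)$ the ratio $R\circ\phi_x/(R(x)\bar R)$ is within $\theta/10$ of $1$, and the points of $\phi_x(\bar B(16b)\setminus B(D))$ are cylindrical.
\item[(T3)] For $t_1,t_2\in[0,1]$, the metric $\bar g+(1-t_1\zeta_1+t_2\zeta_2)e_x$ has scalar curvature at least $\bar R/2$.
\end{enumerate}

The map $\phi_x$ embeds $\bar B(16b)$, and the images $W_x$ are disjoint for distinct tips. Indeed, suppose $\phi_x(y)=\phi_{x'}(y')$ with $R(x)\le R(x')$. Lift through $\phi_x$, starting at $y$, the radial geodesic from $\phi_{x'}(y')$ to $x'$. The lift stays in $B(b^*)$ and ends at a critical point of $R\circ\phi_x$, hence at $0$. So $x'=x$, the lift is radial, and $y=y'$.

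\begin{lem}\label{lem:tri}
There are $\alpha,\e>0$ such that every point $y$ that is $\e$-close to a $\kappa$-solution, as in Theorem \ref{thm:srf} iii), satisfies one of the following:
\begin{enumerate}
\item[(A)] $y$ is cylindrical;
\item[(B)] $y\in\phi_x(B(D))$ for a tip $x$ with $\delta(x)<\delta/4$;
\item[(C)] the component $C$ of $y$ is compact, and $\Ric\ge\alpha\max_CR$ on $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Take counterexamples with $\alpha_i,\e_i\to0$ and pass to a subsequence of the models. If these are round, or have a compact limit, then (C) holds for large $i$. If the limit is a cylinder or its quotient, or the Bryant soliton based outside $B(D/2)$, then (A) holds. In the remaining case, the non-degenerate maximum of $\bar R$ is a limit of critical points $x_i$ with $\delta(x_i)\to0$, and (B) holds.
\end{proof}

\section{Deforming families along the flow}

\begin{prop}\label{pro:main}
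Let $(M^s,g^s)_{s\in K}$ be as in Theorem \ref{thm:srf}. Let $K_+\subset K$ be a closed set on which $g^s$ is PSC, and let $T,\eta>0$. There is a natural continuous family of metrics $h^s_\tau$ on $M^s$, $\tau\in[0,1]$, with $h^s_0=g^s$ and such that:
\begin{enumerate}
\item[i)] $\E(h^s_\tau)\le\E(g^s)+\eta$ and $\E(h^s_1)\le\E(g^s_T)+\eta$;
\item[ii)] $h^s_\tau$ is PSC for all $s\in K_+$ and all $\tau$;
\item[iii)] if $R>0$ on all the slices $\F^s_T$, then all the metrics $h^s_1$ are PSC.
\end{enumerate}
\end{prop}

No assumption is made here on the topology of $M^s$.

\subsection{Set-up and basis of the induction}
We rescale the flows parabolically by a large factor. Then Theorem \ref{thm:srf} iii) holds with a small $\e$ wherever $R\ge1/10$ and $\ft\le T$. In particular, $\Rm$ and its first ten derivatives have universal bounds on $\{1/10\le R\le10\}$. We can thus choose universal constants $\ell$ and $\beta$, in this order, as follows.

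We take $\ell<1/10$ so small that $10\ell$ is below the conjugate radius at points of $\{1/5\le R\le5\}$, and $R$ varies by at most $1/100$ along paths of length $10\ell$ starting there. Fix a smooth radial probability density $\varphi$ on $\R^3$ supported in $B(\ell/2)$. For any continuous $w$ with values in $[0,1]$, the Greene--Wu regularization
\begin{equation}\label{eq:GW}
\chi(y)=\int_{T_y}\varphi(v)\,w(\exp_yv)\,dv
\end{equation}
is smooth on $\{1/2\le R\le3\}$, with a universal $C^2$ bound $C_1$. This is seen by lifting to a tangent ball, where \eqref{eq:GW} is an integral operator with a uniformly smooth kernel.

We take $\beta<1/10$ so small that, for $r\in[0,\beta]$:
\begin{itemize}
\item $|R\circ\Phi_r-R|\le1/100$ on $\{1/5\le R\le5\}$;
\item $g+\chi(\Phi_r^*g-g)$ is PSC on $\{1/2\le R\le3\}$ whenever $\|\chi\|_{C^2}\le C_1$ there;
\item $R\circ\Phi_\beta\ge R+\beta/4$ at the points of that set where $\p_\ft R\ge1/3$.
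\end{itemize}
By Theorem \ref{thm:srf} ii), $\Phi_r$ is defined on $\{R\le5\}$ up to time $T$. We set $\theta=\beta/12$ and take the constants of Section \ref{s:tips}. Enlarging the rescaling factor, we may assume that Lemma \ref{lem:tri} applies wherever $R\ge1$ and $\ft\le T$, and that $T$ is a multiple of $\beta$.

Write $N_t=\bigsqcup_s\F^s_t$. Choose $\sigma_0\in(0,\alpha/2)$ with $R\ge\sigma_0$ on $M^s$ for $s\in K_+$. Let $P_t$ be the set of $y\in N_t$ such that $R\ge\sigma_0$ on the connected component of $\F^s\cap\{\ft\ge t\}$ containing $y$. This set is a union of components of slices, and $\Phi_r$ maps it into $P_{t+r}$ where defined. It is closed, because compact paths persist for nearby $s$. By the maximum principle, $M^s\subset P_0$ for $s\in K_+$.

Moreover, $P_t$ contains every compact component $C$ with $\Ric>0$ and $R\ge\sigma_0$. Indeed, by \cite{Ham82} the flow of $C$ is smooth until $\min R$ blows up, so it sweeps out an open and closed subset of $\F^s\cap\{\ft\geq t\}$.

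\begin{defi}
An \emph{$\eta$-deformation at time $t$} is a natural continuous family $(h_\tau)_{\tau\in[0,1]}$ of fiberwise metrics on $N_t$, equal to $g_t$ for $\tau=0$ and outside a compact set, such that for all $s$ and $\tau$:
\begin{enumerate}
\item[(a)] $\E(h^s_\tau)\le\E(g^s_t)+\eta$ and $\E(h^s_1)\le\E(g^s_T)+\eta$;
\item[(b)] $h_\tau$ is PSC on $P_t$;
\item[(c)] if $R>0$ on $N_T$, then $h_1$ is PSC.
\end{enumerate}
It is \emph{static} at $y$ if $h_\tau(y)=g_t(y)$ for all $\tau$. It is \emph{reduced} if it is static on $\{R\ge1\}$. Here and below, $R$ without a subscript refers to the flow.
\end{defi}

The constant family is a reduced $\eta$-deformation at time $T$, for every $\eta>0$. We shall show that a reduced $\eta$-deformation at time $t+\beta$ yields a reduced $2\eta$-deformation at time $t$. As $\eta$ is arbitrary, Proposition \ref{pro:main} follows after finitely many steps.

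\subsection{The induction argument, I: backward in time}

\begin{lem}\label{lem:back}
A reduced $\eta$-deformation $h$ at time $t+\beta$ yields an $\eta$-deformation at time $t$ that is static on $\{R\ge2\}$ and at all cylindrical points with $R\ge1-\theta$.
\end{lem}

\begin{proof}
On $N_t\cap\{R<5\}$ put $\hat R=R\circ\Phi_\beta$. The set $A=\{\hat R\le1\}$ is compact, and $\{R\le1/2\}\subset A\subset\{R<2\}$. On $\{R<4\}$ let $w$ be the truncation to $[0,1]$ of the continuous function
\[
y\longmapsto\theta^{-1}\Big(1+\theta-\min_{|v|\le\ell}\hat R(\exp_yv)\Big),
\]
and define $\chi$ on $\{R<3\}$ by \eqref{eq:GW}. Then $\chi=1$ near $A$. Also, $\chi(y)=0$ whenever $\hat R\ge1+\theta$ on $B(y,2\ell)$. This is the case if $R(y)\ge2$, so $\chi$ extends by zero to $N_t$. It is also the case if $y$ is cylindrical with $1-\theta\le R(y)\le2$. Indeed, on $B(y,2\ell)$ we then have $R\ge1-2\theta$ and $\p_\ft R\ge1/3$, whence $\hat R\ge1-2\theta+\beta/4=1+\theta$.

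The new deformation is the concatenation of the paths
\[
g^{(r)}=g_t+\chi\,(\Phi_r^*g_{t+r}-g_t),\quad r\in[0,\beta],
\qquad\text{and}\qquad
g^{(\beta)}+\Phi_\beta^*(h_\tau-g_{t+\beta}),\quad\tau\in[0,1].
\]
Since $h$ is reduced, the last term vanishes outside $A$, and we extend it by zero. Outside $A$ all these metrics are PSC by the choice of $\beta$. Near $A$ they equal $\Phi_r^*g_{t+r}$ and $\Phi_\beta^*h_\tau$, respectively. As $\Phi_r$ is injective, their energies on each fiber are at most those of $g_{t+r}$ and $h_\tau$. Now (a) follows from Lemma \ref{lem:mono}, (b) follows from the forward invariance of $P_t$, and (c) is inherited from $h$. The deformation is static where $\chi=0$.
\end{proof}

\subsection{The induction argument, II: caps}\label{s:caps}
From now on $h$ denotes the deformation at time $t$ given by Lemma \ref{lem:back}. For a tip $x\in N_t$ set $m(x)=R(x)\bar R(b)$. From (T2) and \eqref{eq:b} we obtain
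\begin{align}
m(x)\le1-\theta/5&\ \Longrightarrow\ R<1\ \text{on}\ W_x\setminus\phi_x(B(b)),\label{eq:m1}\\
m(x)\ge1-\theta/2&\ \Longrightarrow\ h\ \text{is static on}\ W_x.\label{eq:m2}
\end{align}
To see \eqref{eq:m2}, note that $R>1-\theta$ on $W_x$ in that case. The points of $W_x$ with $R\le2$ have $\bar R<5\bar R(b)<\bar R(D)$, so they are cylindrical.

By (T1) and the implicit function theorem, the set of tips is locally a graph over $K$, and the charts $\phi_x$ vary continuously. The subset
\[
\mathcal T=\{x:\ R(x)\ge1/2,\ m(x)\le1,\ \delta(x)\le\delta/2\}
\]
is compact, since the images of its charts lie in a compact set $\{R\le\text{const}\}$. Hence each slice contains boundedly many points of $\mathcal T$.

Fix $x\in\mathcal T$. We identify $W_x$ with $\bar B(16b)$ and multiply all metrics by $R(x)$, so that $h_0=\bar g+e$ with $e=e_x$. Let $a\in(0,1)$ be a small constant, the same for all tips. Given $\nu\in[0,5]$, put $\nu_j=\min\{1,(\nu-j+1)_+\}$ for $j=1,\dots,5$. Thus $\nu_j>0$ only if $\nu_1=\dots=\nu_{j-1}=1$. We build a path $p_\tau$ on $W_x$ in five steps, of which the $j$-th alters no metric when $\nu_j=0$.

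\smallskip
\emph{Step 1: rounding the initial metric.} Set $p_\tau=h_\tau$ for $\tau\in[0,1]$, and $p_\tau=\bar g+(1+\tau\nu_1\zeta_1)e$ for $\tau\in[-1,0]$. If $\nu_1=1$, then $p_{-1}=\bar g$ on $B(8b)$.

\smallskip
\emph{Step 2: normalizing the 1-jet.} Fix a radial cutoff $\zeta_0$ supported in $B(1)$ and equal to $1$ near $0$. Let $S=-\frac12\log p_\tau(0)$, a symmetric matrix, and let $f_r$ be the flow of $\zeta_0(y)Sy$. Let $\Gamma$ be the Christoffel symbols of $f_1^*p_\tau$ at $0$, and let $f'_r$ be the flow of $-\frac12\zeta_0(y)\Gamma(y,y)$. Replace $p_\tau$ by $(f_{\nu_2}\circ f'_{\nu_2})^*p_\tau$. This leaves $p_{-1}$ unchanged. If $\nu_2=1$, every $p_\tau$ now has the Euclidean 1-jet at $0$, as does $\bar g$.

\smallskip
\emph{Step 3: freezing a small ball.} We use a logarithmic cutoff, as in \cite{Kob87}. Let $w_a(y)=\xi(\log|y|/\log a)$, where $\xi$ is a fixed smooth function increasing from $0$ on $(-\infty,1/2]$ to $1$ on $[1,\infty)$. Then $w_a=1$ on $B(a)$, $w_a=0$ outside $B(\sqrt a)$, and $|y||\nabla w_a|+|y|^2|\nabla^2w_a|\to0$ uniformly as $a\to0$. Replace $p_\tau$ by $p_\tau+\nu_3w_a(\bar g-p_\tau)$.

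If $\nu_3>0$, then $\bar g-p_\tau=O(|y|^2)$. Scalar curvature is affine in the second derivatives of the metric, so the new scalar curvature is
\begin{equation}\label{eq:kob}
(1-\nu_3w_a)R_{p_\tau}+\nu_3w_a\bar R+o(1)\qquad\text{as }a\to0 .
\end{equation}
The error is uniform, because the metrics involved form a compact family. Again $p_{-1}$ is unchanged. If $\nu_3=1$, then $p_\tau=\bar g$ on $B(a)$ for all $\tau$.

\smallskip
\emph{Step 4: inflating the ball.} Take $L$ and $u_\lambda$ from Lemma \ref{lem:radial}. Let $\psi_\lambda$ be the flow of $-\zeta_3(y)y$, so that $\psi_\lambda(y)=e^{-\lambda}y$ on $B(2b)$ for $\lambda\geq0$. For $\tau\in[-2,1]$ put $\lambda=L\min\{\tau+2,1\}$, and define the new $p_\tau$ to be
\[
\psi_{\nu_4\lambda}^*\Big(\big(1-\nu_4+\nu_4u_\lambda/U\big)^4\,p_{\max\{\tau,-1\}}\Big).
\]
This path starts at the former $p_{-1}$. The conformal factor differs from $1$ only within $B(8b)$ if $\tau\le-1$, and only within $B(a)$ if $\tau\ge-1$. If $\nu_4>0$, then in either case the metric that it multiplies equals $\bar g$ on that ball. The product there is $((1-\nu_4)U+\nu_4u_\lambda)^4|dy|^2$, which is PSC because $U$ and $u_\lambda$ are strictly superharmonic. So this step creates no energy and preserves positivity. If $\nu_4=1$, then $p_\tau=\bar g$ on $B(2b)$ for all $\tau$.

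\smallskip
\emph{Step 5: undoing the rounding.} Add $\nu_5\zeta_2e$ to every $p_\tau$. By (T3), the result is PSC where it has changed. For $\tau\in[-3,-2]$, let $p_\tau$ be the segment from $h_0$ to $p_{-2}=\bar g+(1-\nu_1\zeta_1+\nu_5\zeta_2)e$. This segment is PSC as well.

\smallskip
Write $\tau_+=\max\{\tau,0\}$. The path $(p_\tau)_{\tau\in[-3,1]}$ has the following properties.
\begin{enumerate}
\item[(P1)] It starts at $h_0$. It equals $h_{\tau_+}$ near $\p W_x$, and everywhere if $\nu=0$. If $\nu=5$, then $p_\tau=h_0$ on $B(b)$ for all $\tau$.
\item[(P2)] On $W_x$ we have $\E(p_\tau)\le\E(h_{\tau_+})+O(a^{3/2})$. Indeed, only Step 3 can create energy, and it acts on $B(\sqrt a)$ with bounded curvature.
\item[(P3)] Given a compact set of pairs $(x,\tau)$ for which $h_{\tau_+}$ is PSC on $W_x$, the metric $p_\tau$ is PSC for all these pairs once $a$ is small. This follows from \eqref{eq:kob}.
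\end{enumerate}
All steps commute with $O(3)$, so the path does not depend on the frame $\iota$.

We now let $\nu$ be a continuous function of $(R(x),\delta(x))$. It equals $5$ if $R(x)\ge1$ and $\delta(x)\le\delta/4$, and it vanishes if $R(x)\le1/2$ or $\delta(x)\ge\delta/2$. Let $\mu\in[0,1]$ be a continuous function of $m(x)$, equal to $1$ for $m\le1-\theta/2$ and to $0$ for $m\ge1-\theta/5$. For $\tau\in[-3,1]$ define
\[
h'_\tau=p_{-3+\mu(\tau+3)}\ \text{ on } W_x\ \ (x\in\mathcal T),\qquad h'_\tau=h_{\tau_+}\ \text{ elsewhere}.
\]
Where $\mu<1$, the deformation $h$ is static on $W_x$ by \eqref{eq:m2}, so the two definitions match near $\p W_x$. On the boundary of $\mathcal T$ within the set of tips we have $\nu=0$ or $\mu=0$, and then $h'_\tau=h_{\tau_+}$ on $W_x$. Hence $h'$ is continuous and natural.

We apply (P3) to the pairs with $m(x)\ge1-\theta/2$, to those with $x\in P_t$, and, under the hypothesis of (c), to those with $\tau=1$. These sets are compact. In particular, for small $a$ the balls with $\mu<1$ carry no energy. Together with (P2), this shows that $h'$, reparametrized by $[0,1]$, is a $2\eta$-deformation when $a$ is small.

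\subsection{The induction argument, III: compact components}
For a compact component $C$ of a slice, let $\omega(C)\in[0,1]$ be a continuous function of $\min_C\Ric$ and $\max_CR$ such that:
\begin{itemize}
\item $\omega=0$ if $\max R\ge1$ and $\min\Ric\ge\alpha\max R$;
\item $\omega=1$ if $\max R\le1/2$ or $\min\Ric\le\frac\alpha2\max R$.
\end{itemize}
Set $\omega=1$ on non-compact components.

The resulting function on $N_t$ is continuous. This is clear near compact components, which persist for nearby $s$. Suppose that $y_i\to y$ with $\omega(y_i)<1$. The components of the $y_i$ have $\Ric\ge\alpha/4$ and bounded $R$, so they lie in a compact subset of $N_t$. Passing to the limit along geodesics, we find that the component of $y$ is complete with $\Ric\geq\alpha/4$. It is therefore compact, and we are in the previous case.

Define $h''_\tau=h'_{\omega\tau}$. The components with $\omega<1$ lie in $P_t$, so all the metrics $h'_\tau$ are PSC on them. Hence $h''$ is again a $2\eta$-deformation, and it is static wherever $h'$ is.

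We claim that $h''$ is reduced. Let $R(y)\ge1$. If (C) of Lemma \ref{lem:tri} holds at $y$, then $\omega(y)=0$ and we are done. So assume that (C) fails on the component of $y$.

If $y$ lies in no $W_x$, then it is cylindrical. In this case $h$ is static at $y$, and so is $h'$.

Suppose instead that $y\in W_x$ for a tip $x$. Then $R(x)\ge1$ and $x$ is not cylindrical, by (T1). So (B) holds at $x$, and disjointness of the sets $W_x$ gives $\delta(x)<\delta/4$. If $m(x)\ge1-\theta/5$, then $h'=h$ on $W_x$, and this is static by \eqref{eq:m2}. Otherwise $x\in\mathcal T$, $\nu=5$, and $y\in\phi_x(B(b))$ by \eqref{eq:m1}. Then $h'$ is static at $y$ by (P1).

This completes the induction, and the proof of Proposition \ref{pro:main}.\qed

\section{The energy at large times}\label{s:late}

We collect the known facts that we need.

\begin{thm}\label{thm:late}
Let $\F$ be a singular Ricci flow whose initial slice $M$ is closed, connected and orientable.
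\begin{enumerate}
\item[i)] The times at which $\F_t$ is compact are dense \cite{KL20}. For large such $t$, the components of $\F_t$ are spheres and aspherical manifolds, and the latter form part of the prime decomposition of $M$ \cite[Theorem 2.16]{BK23}.
\item[ii)] If $M$ has no aspherical summand, then $\F_t=\emptyset$ for large $t$ \textup{(\cite{Per03b}, \cite[Section 3]{BK19})}.
\item[iii)] If $M$ is hyperbolic, then for large $t$ one component of $\F_t$ is diffeomorphic to $M$, and it converges smoothly, modulo rescaling, to the hyperbolic metric \cite[Theorem 2.16]{BK23}.
\item[iv)] If $M$ is a non-Haken Nil manifold, then $\F_t$ is compact for large $t$, and $\max|\Rm|\cdot\diam^2\to0$ \cite[Theorem 2.6]{BK24}.
\end{enumerate}
\end{thm}

\begin{prop}\label{pro:limit}
If $X$ is admissible or satisfies \textup{(L)}, then every singular Ricci flow on $\hat X$ has $\lim_{t\to\infty}\E(g_t)\le6^{3/2}v_3\|\hat X\|$.
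\end{prop}

\begin{proof}
By uniqueness, the flow after a compact slice is the disjoint union of the flows starting from its components. Simplicial volume is additive under connected sums. So, by i) and ii), it suffices to treat a flow starting from one aspherical summand $M$ of $\hat X$.

\emph{Case 1: $X$ is admissible.} If $M$ is Nil, then iv) and volume comparison give $\E\le C(\max|\Rm|\cdot\diam^2)^{3/2}\to0$. If $M$ is hyperbolic, we restart at a late compact slice. By iii), one of its components has energy arbitrarily close to $6^{3/2}v_3\|M\|$. The others are spheres and become extinct. Lemma \ref{lem:mono} gives the claim.

\emph{Case 2: $X$ satisfies \textup{(L)}.} We may assume that $g_t$ is a smooth flow on $M$ for $t\in[0,\infty)$. The metrics $\tilde g=g_t/4t$ have $u:=R_{\tilde g}+6\ge0$, so it suffices to show that $\lim\Vol(\tilde g)\le v_3\|M\|$. Their curvature is bounded for $t\geq1$ by \cite[Corollary 1.2]{Bam18}. In the time variable $\frac14\log t$ we have
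\[
\Vol(\tilde g)'=-\int u,\qquad\Big(\int u\Big)'=\int\big(2|\Ric+2\tilde g|^2-4u-u^2\big).
\]
Hence the volume decreases, and $\int|\Ric+2\tilde g|^2\to0$ along a sequence of times.

Fix a small $\mu>0$. By \cite[Theorem 1.4]{Bam18}, for large $t$ either $\diam\tilde g$ is arbitrarily small, and we are done, or $M$ is divided along tori into pieces of three kinds:
\begin{itemize}
\item the hyperbolic pieces of $M$, truncated ever deeper in the cusps, on which $\tilde g$ converges to the hyperbolic metric;
\item boundedly many Seifert pieces of bounded diameter, whose fibers have length tending to zero;
\item pieces covered, with bounded degree, by a long $T^2\times I$ or by a torus bundle, on which $\tilde g$ is $\mu$-close in $C^2$ to a locally $T^2$-invariant metric $g'$.
\end{itemize}
The volume of the hyperbolic pieces tends to $v_3\|M\|$. Let $Z$ be the $3$-neighborhood of the Seifert pieces and of the boundaries of the hyperbolic pieces. It is covered by boundedly many balls of bounded radius, whose centers have injectivity radius tending to zero. Hence $\Vol(Z)\to0$.

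On the covers of the third kind write $g'=dz^2+\gamma_z$, and let $A(z)$ be the area of the flat torus $\gamma_z$. The Riccati and Gauss equations give $A''=(\Ric'(\p_z,\p_z)-R')A$. The factor in parentheses differs from $4$ by at most $C\mu+C|\Ric+2\tilde g|$. Take a cutoff $\phi(z)$ with $|\phi''|\le C$ that vanishes near the boundary and equals $1$ at distance at least $2$ from it. Since $\int\phi A''dz=\int\phi''A\,dz$, summing over the pieces gives
\[
(4-C\mu)\int\phi\,d\mathrm{vol}_{g'}\le C\int_M|\Ric+2\tilde g|+C\Vol(Z).
\]
The right-hand side tends to zero along our sequence of times. Hence so does the volume of the pieces of the third kind.
\end{proof}

\section{Proof of the main theorems}\label{s:end}

\subsection{Compressions}
Let $\mathcal A\subset\mathcal B\subset\Met$ be $\D$-invariant. We say that $\mathcal B$ \emph{compresses} into $\mathcal A$ if the following holds for all compact sets $K\subset\mathcal B$ and $K_0\subset K\cap\mathcal A$. There is a natural homotopy $K\times[0,1]\to\mathcal B$ that starts at the inclusion, keeps $K_0$ in $\mathcal A$, and ends in $\mathcal A$.

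\begin{lem}\label{lem:compress}
If $\mathcal B$ compresses into $\mathcal A$, then $\mathcal A^G\to\mathcal B^G$ and $\mathcal A/\D\to\mathcal B/\D$ are weak homotopy equivalences.
\end{lem}

\begin{proof}
It suffices to deform each map of $(D^j,\p D^j)$, $j\ge0$, through maps of pairs into the smaller space. For invariant metrics this is immediate, since natural homotopies preserve symmetries.

The space $\Met$ is completely metrizable, and its orbit relation is open. It is also closed, by the Arzel\`a--Ascoli and Myers--Steenrod theorems. Thus $\Met/\D$ is Hausdorff, and each compact $\bar K\subset\mathcal B/\D$ is the image of a compact $K\subset\mathcal B$ \cite[IX, \S2.10]{Bou}. We apply this to the image $\bar K$ of the disk, and let $K_0$ be the part of $K$ lying over the image of $\p D^j$. A natural homotopy of $K$ descends to $\bar K$. It is continuous there because $K\times[0,1]\to\bar K\times[0,1]$ is a quotient map.
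\end{proof}

We shall use repeatedly that, by the H\"older and Sobolev inequalities,
\begin{equation}\label{eq:YE}
H_g\ge0\quad\Longrightarrow\quad Y(g)\ge-\E(g)^{2/3},\ \text{ and }\ Y(g)>0\text{ if }R_g>0 .
\end{equation}

\subsection{Deforming the boundary to totally geodesic}

\begin{lem}\label{lem:double}
Let $c\le0$, and let $K\subset\Met$ and $K_0\subset K\cap\Y_c$ be compact. There is a natural homotopy of $K$ that keeps $K_0$ in $\Y_c$ and ends at metrics whose doubles form a bundle of smooth closed Riemannian manifolds over $K$. Over $K_0$ the final metrics satisfy
\begin{equation}\label{eq:good}
R>0\ \text{ if } c=0,\qquad\qquad R>-1\ \text{ and }\ \Vol<|c|^{3/2}\ \text{ if } c<0 .
\end{equation}
\end{lem}

\begin{proof}
Let $u$ be the solution given by Lemma \ref{lem:conf} for $\varrho=1$, $k=0$ and a small constant $f$. The path $(1-\tau+\tau u)^4g$ preserves $Y$. It ends at metrics with $H=0$, which satisfy \eqref{eq:good} over $K_0$. If $\p X=\emptyset$ we are done.

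Otherwise write these metrics as $dz^2+\gamma_z$, where $z$ is the distance to the boundary. Take a cutoff $\zeta$ equal to $1$ near $0$ and supported in $[0,1)$. For $\tau\in[0,1]$, replace $\gamma_z$ by
\[
\gamma^\tau_z=\gamma_z+\tau\zeta(z/\e)(\gamma_0-\gamma_z).
\]
The boundary stays minimal, and for $\tau=1$ the metric is a product near it. The only terms of the scalar curvature that could be unbounded as $\e\to0$ are multiples of
\[
\e^{-2}\zeta''\tr_{\gamma^\tau_z}(\gamma_0-\gamma_z)\qquad\text{and}\qquad\e^{-1}\zeta'\tr_{\gamma^\tau_z}\p_z\gamma_z .
\]
Since $H=0$, these traces are $O(z^2)$ and $O(z)$. So the scalar curvature stays uniformly bounded, and the metric changes only on a set of volume $O(\e)$.

If $c<0$, the energy over $K_0$ therefore stays below $|c|^{3/2}$ for small $\e$, and \eqref{eq:YE} applies. If $c=0$, the numerator in the definition of $Y$ is at least $c_1\|u\|^2_{H^1}-C\e^{2/3}\|u\|^2_{L^6}$ with $c_1>0$, so $Y$ stays positive. In both cases $K_0$ remains in $\Y_c$.

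The resulting metrics double smoothly in their own Fermi coordinates, and these depend continuously on the metric. We finish by repeating the first conformal change, with a smaller $f$ if necessary. By uniqueness, its factor is the restriction of the solution of the same equation on the double, so it extends smoothly.
\end{proof}

\begin{prop}\label{pro:Y}
Let $c\le0$, and if $c<0$ assume that $X$ is admissible or satisfies \textup{(L)}. Then $\Y_c\neq\emptyset$ if and only if
\begin{equation}\label{eq:crit}
\hat X\text{ has no aspherical summand}\ \ (c=0),\qquad |c|^{3/2}>6^{3/2}v(X)\ \ (c<0).
\end{equation}
In this case $\Met$ compresses into $\Y_c$.
\end{prop}

\begin{proof}
Suppose that $\Y_c\ne\emptyset$, and apply Lemma \ref{lem:double} to one metric. If $c=0$, then $\hat X$ carries a PSC metric, so it has no aspherical summand \cite{Per03a}. If $c<0$, it carries a metric with $R>-1$ and volume less than $n|c|^{3/2}$. Then \eqref{eq:per} gives \eqref{eq:crit}.

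Conversely, assume \eqref{eq:crit}, and let $K$ and $K_0$ be given. After Lemma \ref{lem:double}, doubling and passing to orientation covers if needed, we have a bundle of closed orientable manifolds over $K$. Consider its singular flows.

If $c<0$, the sets $\{s:\E(g^s_T)<n|c|^{3/2}\}$ are open and increase with $T$, by Lemma \ref{lem:mono}. They cover $K$ by Proposition \ref{pro:limit}, so one of them is all of $K$. We apply Proposition \ref{pro:main} with this $T$, with $K_+=\emptyset$ and with a small $\eta$. The energy is then below $n|c|^{3/2}$ over $K_0$ for all $\tau$, and over $K$ for $\tau=1$.

If $c=0$, the sets $\{s:R>0\text{ on }\F^s_T\}$ are open and increasing, and they cover $K$ by Theorem \ref{thm:late} ii). Again one of them is all of $K$, and we apply Proposition \ref{pro:main} with $K_+=K_0$. The metrics are then PSC over $K_0$ for all $\tau$, and over $K$ for $\tau=1$.

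By naturality, the homotopy is invariant under the reflection and the deck transformation. It therefore induces a natural homotopy on $X$, through metrics with totally geodesic boundary and $1/n$ times the energy. We conclude by \eqref{eq:YE}.
\end{proof}

\subsection{Conclusions: contractibility theorems}
Let $\mathcal S$ be $\M(\sigma,V)$, or one of its variants with $H\ge0$ or $H=0$. Set $\varrho=\max\{-\sigma,0\}$. Let $c=0$ if $\sigma\ge0$, and $c=\sigma V^{2/3}$ if $\sigma<0$, with the convention $\Y_{-\infty}=\Met$. By \eqref{eq:YE} we have $\mathcal S\subset\Y_c$.

\begin{lem}\label{lem:S}
$\Y_c$ compresses into $\mathcal S$, through conformal deformations.
\end{lem}

\begin{proof}
Given $K$ and $K_0$, choose $\e_0>0$ such that on $K_0$ we have $R_g+\varrho\ge\e_0$, and also $H_g\ge\e_0$ if the boundary condition is strict. Put
\[
f_g=R_g+\varrho+\max_X(\e_0-R_g-\varrho)_+ .
\]
According to whether the boundary condition is $H>0$, $H\ge0$ or $H=0$, put
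\[
k_g=H_g+\max_{\p X}(\e_0-H_g)_+,\qquad k_g=H_g+\max_{\p X}(H_g)_-,\qquad k_g=0 .
\]
Let $u_\lambda$ be the solution given by Lemma \ref{lem:conf} for the data $(\lambda f_g,\lambda k_g)$. Then $u_1\equiv1$ for $g\in K_0$. We first follow $(1-\tau+\tau u_1)^4g$, which is stationary on $K_0$. We then follow $u_\lambda^4g$ as $\lambda$ decreases from $1$ to a small constant.

Along the second path the boundary condition holds and the volume does not increase. If $\sigma<0$, then $R>\sigma$ throughout, and the volume eventually falls below $V$. If $\sigma\ge0$, then $u_\lambda=\lambda u_1$, so we are shrinking PSC metrics. In both cases $K_0$ stays in $\mathcal S$, and $K$ ends there.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A}--\ref{thm:D}]
By Lemma \ref{lem:S}, $\mathcal S\neq\emptyset$ if and only if $\Y_c\neq\emptyset$. So \eqref{eq:crit} gives Theorem \ref{thm:A}. If these spaces are non-empty, then Lemma \ref{lem:compress} applies to both inclusions $\mathcal S\subset\Y_c\subset\Met$, by Lemma \ref{lem:S} and Proposition \ref{pro:Y}. This proves the statements on moduli spaces. Since $\Met^G$ is convex and non-empty, it also proves that $\mathcal S^G$ and $\Y_c^G$ are weakly contractible.

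A retract of an open subset of a Fr\'echet space is an absolute neighborhood retract, and is thus contractible if it is weakly contractible \cite{Pal66}. The set $\M(\sigma,V)$ is open. So is $\Y_c$, which consists of the metrics conformal to an element of $\M(\sigma,V)$. Every finite $c\le0$ arises in this way.

For the two closed boundary conditions, consider the open set of $g\in\Y_c^G$ with $R_g+\varrho>0$. On it define $r(g)=u^4g$, where $u$ is the solution for the data $(R_g+\varrho,k_g)$. The map $r$ fixes $\mathcal S^G$, and its values satisfy the boundary condition. Hence $r^{-1}(\mathcal S^G)$ is open, and $r$ retracts it onto $\mathcal S^G$.
\end{proof}

\appendix

\section{Conformal deformations via a Robin problem}

Put $L_gu=-8\Delta u+R_gu$ on $X$, and $B_gu=4\p_\nu u+H_gu$ on $\p X$, where $\nu$ is the outward normal.

\begin{lem}\label{lem:conf}
Let $\varrho\ge0$, and assume $Y(g)>0$ if $\varrho=0$. For smooth $f>0$ and $k\ge0$, the problem
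\[
L_gu+\varrho u^5=f,\qquad B_gu=k
\]
has a unique positive solution. It is continuous in $(g,f,k)$ and non-decreasing in $(f,k)$. The metric $u^4g$ has $R=-\varrho+fu^{-5}$ and $H=ku^{-3}$. Moreover, let $u_\lambda$ be the solution for the data $(\lambda f,\lambda k)$. For small $\lambda>0$, uniformly on compact families:
\begin{enumerate}
\item[i)] if $V<\infty$ and $Y(g)>-\varrho V^{2/3}$, then $\Vol(u_\lambda^4g)<V$;
\item[ii)] if $Y(g)>0$, then $u_\lambda^4g$ is PSC.
\end{enumerate}
\end{lem}

\begin{proof}
For $\varrho=0$, existence follows from the positivity of the first Robin eigenvalue. For $\varrho>0$, zero is a subsolution, and a large multiple of a positive function $\phi$ with $B_g\phi>0$ is a supersolution. The resulting solution is positive by the strong maximum principle and Hopf's lemma.

Let $u$ be a positive solution and $\bar u$ a positive supersolution. Set $q=\sum_{i=0}^4u^i\bar u^{4-i}\ge\bar u^4$. Then $(L_g+\varrho q)\bar u>0$ and $B_g\bar u\ge0$, so this operator obeys the maximum principle. Applying it to $\bar u-u$ gives $u\le\bar u$. This proves uniqueness and monotonicity. The linearization $L_g+5\varrho u^4$ is invertible for the same reason, which gives continuity. The curvature formulas are the usual ones.

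For i), let $v_\lambda=\int u_\lambda^6$. Testing the equation with $u_\lambda\le u_1$ gives
\[
Y(g)\,v_\lambda^{1/3}+\varrho v_\lambda\le\lambda\Big(\int_Xfu_1+2\int_{\p X}ku_1\Big).
\]
So the limit $v_0$ of $v_\lambda$ is zero or satisfies $\varrho v_0^{2/3}\le-Y(g)$. In either case $v_0<V$. Uniformity follows from monotonicity and continuity.

For ii), comparison gives $u_\lambda\le\lambda\bar u$, where $\bar u$ solves the problem with $\varrho=0$. Hence $R\ge-\varrho+\lambda^{-4}f\bar u^{-5}$.
\end{proof}

\section{Radial conformal factors}

The following lemma describes a conformal connected sum at the tip of the Bryant soliton. It is in the spirit of \cite{Kob87}, with the extra feature that a large ball is kept isometric. Set $U_\lambda(y)=e^{\lambda/2}U(e^\lambda y)$, so that $y\mapsto e^{-\lambda}y$ pulls $U_\lambda^4|dy|^2$ back to $\bar g$.

\begin{lem}\label{lem:radial}
Let $b$ be sufficiently large. For each $a\in(0,1)$ there are $L>\log(2b/a)$ and a continuous family $(u_\lambda)_{\lambda\in[0,L]}$ of smooth, positive, radial functions on $\R^3$, with $\Delta u_\lambda<0$, such that:
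\begin{itemize}
\item $u_\lambda=U_\lambda$ on $B(2be^{-\lambda})$, and $u_\lambda=U$ outside $B(8b)$;
\item $u_0=U$, and $u_L=U$ outside $B(a)$.
\end{itemize}
\end{lem}

\begin{proof}
In the variable $q=1/|y|$, a radial function has Laplacian $q^4u_{qq}$. So $U=F(q)$, where $F$ is positive, strictly concave and hence increasing. The sphere $|y|=1/q$ has area radius $F^2/q$, whose derivative in outward arclength is $1-2qF'/F$. This derivative is positive and tends to zero at infinity. Hence $qF'/F<1/2$, and $qF'/F\to1/2$ as $q\to0$. Put $q_0=1/(2b)$ and $q_1=q_0/4$. We take $b$ so large that $4q_1F'(q_1)\ge F(q_1)$.

We must join $F$ on $\{q\le q_1\}$ to $e^{\lambda/2}F(e^{-\lambda}q)$ on $\{q\ge e^\lambda q_0\}$ by a strictly concave function. This is possible if the tangent line at each of the two endpoints passes strictly above the other endpoint, that is, if
\begin{align*}
F(q_1)+F'(q_1)(e^\lambda q_0-q_1)-e^{\lambda/2}F(q_0)&>0,\\
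e^{\lambda/2}\big(F(q_0)-q_0F'(q_0)\big)+e^{-\lambda/2}q_1F'(q_0)-F(q_1)&>0 .
\end{align*}
Both inequalities hold at $\lambda=0$ by concavity. Both left-hand sides are non-decreasing in $\lambda\geq0$. For the first, this follows from $q_0F'(q_1)\ge F(q_1)\ge F(q_0)/2$, where we used that $F^2/q$ is decreasing. For the second, it follows from $F(q_0)-q_0F'(q_0)\ge q_0F'(q_0)\geq q_1F'(q_0)$. So solutions exist for every $\lambda\geq0$.

With $1/a$ in place of $q_1$, both left-hand sides tend to infinity with $\lambda$. This provides $L$ and $u_L$.

Since the inequalities are strict, a solution $u$ for a given $\lambda_0$ can be chosen equal to $U_{\lambda_0}$ on a neighborhood of $\bar B(2be^{-\lambda_0})$. Let $\zeta$ be a radial cutoff supported in that neighborhood and equal to $1$ near this closed ball. Then $u+\zeta(U_\lambda-U_{\lambda_0})$ is a solution for all $\lambda$ near $\lambda_0$. The conditions on $u_\lambda$ are convex. Hence a partition of unity in $\lambda$ produces a continuous family with the prescribed endpoints.
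\end{proof}

\end{document}
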